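# Frobenius makes every pole simple: a short proof that local cohomology has finitely many associated primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Noetherian ring of prime characteristic that has finite $F$-representation type or finite singular locus. We give a short proof of the theorem of Dao–Quy and Hochster–Núñez-Betancourt that every $H^t_I(R)$ has finitely many associated primes. The proof follows a single Čech class: after restriction of scalars along a power of Frobenius, that class has only simple poles. For finite $F$-representation type, the argument determines the associated primes exactly, and shows that all of them are detected by classes whose pole order is bounded in terms of $R$ alone.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring of prime characteristic $p$. For an $R$-module $W$ and $q=p^e$, let ${}^eW$ be the group $W$ on which $a\in R$ acts as $a^q$. Following Smith and Van den Bergh [SV], $R$ has *finite $F$-representation type* (FFRT) if there are finitely generated modules $M_1,\dots,M_s$ such that every ${}^eR$, $e\ge0$, is isomorphic to a finite direct sum of copies of the $M_i$. Write $\operatorname{Sing}R$ for the set of primes $P$ such that $R_P$ is not regular.

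**Theorem.** *If $R$ has FFRT or $\operatorname{Sing}R$ is finite, then $\operatorname{Ass}H^t_I(R)$ is finite for every ideal $I$ and every $t\ge0$. Consequently $H^t_I(R)$ has closed support.*

**Previous results.** Huneke and Sharp [HS] proved the theorem for regular rings, and Takagi and Takahashi [TT] proved it for Gorenstein rings with FFRT. The statement above is the Main Theorem of Dao and Quy [DQ], who record that Hochster and Núñez-Betancourt [HN] obtained it by a different method. Quinlan-Gallego [Q] extended Lyubeznik's $F$-modules [L] to $F$-finite rings whose complete local rings have FFRT, and proved finiteness for iterated local cohomology over those rings. For general $R$, finiteness can fail [Ka], and so can closedness of the support [BM].

**What is new.** The contribution is the proof in Section 2. The earlier short proofs express local cohomology as a direct limit of auxiliary modules and transfer associated primes back through the limit. We work with one element of local cohomology itself. We need no filter regular sequences, Nagel–Schenzel isomorphism, Koszul cohomology, duality, direct limits or $F$-modules. Section 3 compares the proofs. Section 4 gives by-products, including an exact formula and a uniform bound on pole orders that I have not seen stated elsewhere.

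**What is assumed.** We use the elementary properties of associated primes and two textbook facts.

1. The Čech complex on generators of $I$ computes $H^t_I(-)$ [BS, §5.1].
2. If $A$ is a regular local ring of characteristic $p$, then ${}^eA$ is flat over $A$ [Ku, Theorem 2.1].

As in [DQ], the second fact is needed only for the case of finite singular locus.

## 2. The proof

Fix $t$ and generators $f_1,\dots,f_n$ of $I$. For $J\subseteq\{1,\dots,n\}$ put $f_J=\prod_{j\in J}f_j$. The Čech complex $C^\bullet(W)$ of a module $W$ has terms $C^i(W)=\bigoplus_{|J|=i}W_{f_J}$, and its differential $d$ is a signed sum of localization maps. Consider the submodule of classes with at most *simple poles*:

$$S(W)=\bigl\{\text{classes of cocycles of the form }(w_J/f_J)_{|J|=t},\ w_J\in W\bigr\}\subseteq H^t_I(W).$$

In other words, if $\sigma\colon W^{\binom nt}\to C^t(W)$ sends $(w_J)$ to $(w_J/f_J)$, then $S(W)$ is the image of $\ker(d\sigma)$ in $H^t_I(W)$. This description gives two properties.

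**(a)** If $W$ is finitely generated, so is $S(W)$, being a subquotient of $W^{\binom nt}$.

**(b)** $S$ commutes with finite direct sums and with tensoring by a flat module. Indeed, these operations are compatible with $\sigma$ and $d$, and they preserve kernels, images and quotients.

**Proof of the Theorem.** Let the prime $P$ be the annihilator of a class $\eta\in H^t_I(R)$. Choose $q=p^e$ large enough that $\eta$ is represented by a cocycle $(r_J/f_J^{\,q})_J$ with $r_J\in R$.

Restrict scalars along the $e$-th power of Frobenius. Since $f_J$ now acts as $f_J^{\,q}$, the module $R_{f_J}$ becomes $({}^eR)_{f_J}$, and the fraction $r_J/f_J^{\,q}$ becomes $r_J/f_J$. The localization maps are unchanged, so $C^\bullet(R)$ becomes $C^\bullet({}^eR)$ and $\eta$ becomes an element of $S({}^eR)$. Its annihilator is now $\{a: a^q\in P\}=P$. Thus

$$P\in\operatorname{Ass}S({}^eR).\tag{$*$}$$

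*Suppose $R$ has FFRT.* By (b), $S({}^eR)$ is a finite direct sum of copies of the $S(M_i)$. Hence $P\in\bigcup_{i=1}^s\operatorname{Ass}S(M_i)$, a finite set by (a).

*Suppose $\operatorname{Sing}R$ is finite.* We claim that $P$ lies in the finite set $\operatorname{Sing}R\cup\operatorname{Ass}S(R)$. If not, then $L=({}^eR)_P={}^e(R_P)$ is flat over $R_P$, hence over $R$, and by prime avoidance some $x\in PR_P$ acts injectively on the finitely generated $R_P$-module $S(R)_P$. By flatness and (b), $x$ acts injectively on

$$S(R)_P\otimes_{R_P}L\;\cong\;S(L)\;\cong\;S({}^eR)_P.$$

This contradicts $(*)$.

Finally, the support of any $R$-module is the union of the sets $V(P)$ over its associated primes. It is therefore closed when there are finitely many of them. $\qquad\blacksquare$

The proof does not assume that $R$ is local or reduced, or that the $f_j$ are nonzerodivisors. In the second case it does not assume that $R$ is $F$-finite or excellent.

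## 3. Comparison with earlier proofs

**The proof of Dao and Quy.** They construct an $I$-filter regular sequence $x_1,\dots,x_t$ and use the Nagel–Schenzel isomorphism to embed $H^t_I(R)$ in
$$H^t_{(x_1,\dots,x_t)}(R)=\varinjlim_q R/(x_1^q,\dots,x_t^q).$$
They then apply the lemma $\operatorname{Ass}\varinjlim N_q\subseteq\bigcup_q\operatorname{Ass}N_q$ and treat each term by Frobenius.

**The Koszul argument.** The shortest other argument I know applies the same lemma to
$$H^t_I(R)=\varinjlim_q H^t(f_1^q,\dots,f_n^q;R),$$
and then identifies ${}^eH^t(f_1^q,\dots,f_n^q;R)$ with $H^t(f_1,\dots,f_n;{}^eR)$. I recall this as the method of [HN] for FFRT rings. I have not rechecked that text, so the comparison is with the argument as displayed here.

| Ingredient | Dao–Quy | Koszul argument | Section 2 |
|---|---|---|---|
| Filter regular sequences | yes | no | no |
| Nagel–Schenzel isomorphism | yes | no | no |
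| An auxiliary direct system and identification of its limit | yes | yes | no |
| Lemma on associated primes of a direct limit | yes | yes | no |
| Flatness of Frobenius at regular primes | yes | yes | yes |
| Description of $\operatorname{Ass}$ for FFRT | upper bound | upper bound | exact |

In both direct systems the transition maps need not be injective. A lift of $\eta$ can therefore have the wrong annihilator, and one must also lift the relations $P\eta=0$ to a later stage. This is the work done by the direct limit lemma. Since $S(W)$ is a *submodule* of local cohomology, that step disappears, and a single representative of $\eta$ is enough. No further step replaces it: the Koszul argument also needs the analogues of (a) and (b).

**Sources of the ideas.** Applying an additive functor to the decomposition of ${}^eR$ is the idea of [TT], also used in [DQ]. For regular $R$, the module $S(R)$ plays the role of a root in the sense of [L]. Rewriting fractions with denominator $f^q$ is familiar from $D$-module theory in characteristic $p$; see [ABL] and [TT, §2].

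## 4. By-products

Nothing in this section is needed for the Theorem. Keep the notation of Section 2 and put $H=H^t_I(R)$. Let $H_{\le m}\subseteq H$ be the finitely generated submodule of classes of cocycles $(r_J/f_J^{\,m})_J$. These submodules increase with $m$, and the identification in Section 2 gives
$$S({}^eR)={}^e(H_{\le p^e}).$$
When $R$ has FFRT, discard any $M_i$ that occurs in no ${}^eR$.

**Corollary 1.** *Suppose $R$ has FFRT. Choose $e_0$ such that each $M_i$ is a direct summand of some ${}^eR$ with $e\le e_0$, and put $q_0=p^{e_0}$. Then, for every $I$, every choice of generators and every $t$,*
$$\operatorname{Ass}H^t_I(R)=\bigcup_{i=1}^s\operatorname{Ass}S(M_i)=\operatorname{Ass}H_{\le q_0}.$$
*Thus every associated prime is the annihilator of a class with poles of order at most $q_0$, a number depending only on $R$.*

*Proof.* Section 2 shows that the first set lies in the second, and clearly the third lies in the first. Let $P\in\operatorname{Ass}S(M_i)$. By (b), $P\in\operatorname{Ass}S({}^eR)$ for some $q=p^e\le q_0$. So there is $\eta\in H_{\le q}$ with $P=\{a:a^q\eta=0\}$. Then
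$$\operatorname{ann}\eta\subseteq P\subseteq\sqrt{\operatorname{ann}\eta}.$$
Hence $P$ is minimal over $\operatorname{ann}\eta$, and so is associated to $R\eta\subseteq H_{\le q_0}$. $\blacksquare$

The same argument gives short proofs of two further results. For regular rings, (i) below is due to Lyubeznik [L], and (ii) to Hochster–Núñez-Betancourt [HN] and Katzman–Zhang [KZ]. For FFRT rings, and for a wider class, both are due to Quinlan-Gallego [Q], through his $F$-module formalism.

**Corollary 2.** *Suppose $R$ has FFRT or finite singular locus.*

*(i) Every module $H^{t_1}_{I_1}\circ\dots\circ H^{t_k}_{I_k}(R)$ has finitely many associated primes.*

*(ii) If $g\in R$ is a nonzerodivisor, then $H^t_I(R/gR)$ has closed support.*

*Proof.* (i) Iterating the Čech description presents the composite functor as $W\mapsto Z(W)/B(W)$, where
$$B(W)\subseteq Z(W)\subseteq\bigoplus_jW_{h_j}$$
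for finitely many $h_j\in R$ independent of $W$. Indeed, given such a presentation $Z'/B'$ of the inner composite, exactness of localization gives $C^{t_1}(Z'/B')=C^{t_1}(Z')/C^{t_1}(B')$ for the Čech complex of $I_1$. Take $Z$ and $B$ to be the preimages in $C^{t_1}(Z')$ of the cocycles and coboundaries.

By the same induction, $Z$ and $B$ commute with finite direct sums, flat tensor products and restriction along Frobenius. Define $S(W)$ to consist of the classes of elements $(w_j/h_j)_j\in Z(W)$. Then (a) and (b) hold, and the proof of the Theorem applies unchanged.

(ii) There is an exact sequence
$$0\to H/gH\to H^t_I(R/gR)\to\bigl(0:_{H^{t+1}_I(R)}g\bigr)\to0.$$
The last module has finitely many associated primes by the Theorem. It remains to show that $H/gH$ has closed support.

Let $U(W)$ be the image of $S(W)$ in $H^t_I(W)/gH^t_I(W)$. This functor also satisfies (a) and (b). We claim that
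$$\operatorname{Supp}H/gH=\bigcup_{e\ge0}\operatorname{Supp}U({}^eR).$$
For $\supseteq$, note that $U({}^eR)$ is a submodule of ${}^e(H/g^qH)$, which has the same support as $H/gH$. For $\subseteq$, let $\eta\in H$ have nonzero image in $(H/gH)_P$, and choose $q=p^e$ with $\eta\in H_{\le q}$. Its image in $(H/g^qH)_P$ is also nonzero, so $U({}^eR)_P\ne0$.

If $R$ has FFRT, the union equals the closed set $\bigcup_i\operatorname{Supp}U(M_i)$. If $\operatorname{Sing}R$ is finite, then at each regular prime $P$ we have
$$U({}^eR)_P\cong U(R)_P\otimes_{R_P}{}^e(R_P).$$
So the union consists of the closed set $\operatorname{Supp}U(R)$ and finitely many other primes. Being a support, it is stable under specialization, and hence is closed. $\blacksquare$
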